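\documentclass[prb,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\artanh}{artanh}
\begin{document}

\title{The Random Field Ising Model on Hierarchical Lattices:\\
Rigorous Phase Diagram and Continuity of the Transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The random field Ising model is treated rigorously on diamond hierarchical lattices of arbitrary scaling factor and fractal dimension $d$. For $d>2$ and any symmetric field distribution of finite variance, the magnetization is proved to vanish continuously, with a power-law bound, along the whole boundary of the ferromagnetic phase. This includes zero temperature and bimodal fields, and it excludes the jump suggested by numerical work. There is no latent heat. The renormalization flow has exactly three possible behaviors. In the critical one, couplings and fields stay comparable and grow with an exponent at least $(d-1)/2$ and strictly less than $d/2$. For fields with a finite fourth moment, the phase boundary near the pure critical point is determined up to constant factors. For $d\le2$ and fields with no atom at zero, the effective coupling decays exponentially with distance at every temperature and every nonzero field strength.
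\end{abstract}

\maketitle

\section{Introduction}

The random field Ising model (RFIM) is the simplest system in which quenched disorder competes with ferromagnetic order. On hypercubic lattices the prediction of Imry and Ma \cite{IM} is now a theorem. Order survives weak fields in three dimensions \cite{Imbrie,BK,DLX}. In two dimensions it is destroyed \cite{AW}, and correlations decay exponentially \cite{DX,AHP}. The order of the transition is much less clear. Mean field theory makes it depend on the field distribution, with a first-order transition for bimodal fields at low temperature \cite{Aharony}. In three dimensions the magnetization exponent $\beta$ is so small that it is hard to distinguish from zero.

Hierarchical lattices, on which decimation is exact, show the same difficulty. Migdal--Kadanoff calculations gave a very small $\beta$ \cite{CM,FBM}, and compatible exponents for Gaussian and bimodal fields \cite{ACL}. Rosas and Coutinho \cite{RC1} computed the phase diagram and thermodynamics on diamond hierarchical lattices (DHL's) with scaling factor 2. They observed a ferromagnetic phase for $d=2.58\ldots$ and $d=3$ but not for $d=2$, and suggested that the magnetization jumps at zero temperature. Their ground state study \cite{RC2} gave $\beta=0.02\pm0.04$ (bimodal) and $0.04\pm0.04$ (Gaussian) for $d=3$, and left the matter to larger computations. All these results are numerical. On the analytical side, Efrat and Schwartz \cite{ES} proved inequalities for the flow linearized at the pure critical point. The nonlinear flow has been controlled in the ordered phase of the spin glass \cite{CE,Pei}. We know of no corresponding treatment of the RFIM transition.

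Here we settle the question for every DHL, with no assumption on the existence of a fixed point. For $d>2$ the transition is continuous for all symmetric field distributions of finite variance, and $\beta$ has a positive lower bound depending only on the lattice (Theorem~\ref{t:cont}). We also classify the renormalization flows (Theorem~\ref{t:flow}), find the exact exponent of the phase boundary at weak fields (Theorem~\ref{t:cross}), and prove that for $d\le2$ the flow is paramagnetic (Theorem~\ref{t:low}).

Several ideas are borrowed. Deducing continuity from a finite-size criterion is familiar from percolation. Playing a Gaussian-scale bulk fluctuation against a bounded boundary term is due to Aizenman and Wehr \cite{AW}, and following a spin through its chain of enclosing blocks is due to Collet and Eckmann \cite{CE}. For $d=2$ we follow the general plan of Refs.~\cite{DX,AHP}. Those proofs rest on the tortuosity of paths \cite{AB}, which is unavailable here because all self-avoiding paths between the roots have the same length. An inequality for series composition takes its place.

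Section~\ref{s:flow} defines the model and treats the renormalization flow. Section~\ref{s:mag} deals with the local magnetization, first for the thermodynamics and then for $d\le2$. Section~\ref{s:conc} gives the conclusions.

\section{The model Hamiltonian and the Renormalization Flow}\label{s:flow}

Fix integers $b,p\ge2$. The lattice $G_0$ is one bond joining two roots. The lattice $G_{n+1}$ consists of $p$ parallel chains, each made of $b$ copies of $G_n$. A copy of $G_n$ is a \emph{level-$n$ block}, a chain of $b$ of them is a \emph{level-$n$ branch}, and its $b-1$ junctions are \emph{level-$n$ sites}. We always write $L=b^N$ and $d=1+\ln p/\ln b$. Then $G_N$ has $L^d$ bonds and fewer than $L^d$ interior sites. A fraction at most $(bp)^{-g}$ of these sites have level $g$ or higher. The Hamiltonian is
\begin{equation}
{\cal H}=-\sum_{\langle uv\rangle}\sigma_u\sigma_v-\sum_v H_v\sigma_v,\qquad H_v=H\xi_v .
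\end{equation}
The second sum runs over interior sites. The $\xi_v$ are independent, identically distributed and symmetric, with $\E\xi_v^2=1$. Unless stated otherwise, $H>0$ and $T\ge0$. The symbols $\E$, $\PP$ and $\|\cdot\|_q$ refer to the disorder. The symbols $\langle\cdot\rangle_{\mu\mu'}$ and $P_{\mu\mu'}$ refer to the Gibbs measure with root spins $\mu,\mu'$. Quantities at $T=0$ are limits $T\downarrow0$ on a fixed finite lattice.

For any ferromagnetic network with two roots, define an effective coupling and effective fields by
\begin{equation}
T\ln Z(\mu,\mu')=\text{const}+J\mu\mu'+A\mu+B\mu',\qquad M=A+B .
\end{equation}
By the FKG inequality, $\langle\sigma_v\rangle_{\mu\mu'}$ is nondecreasing in $\mu$ and $\mu'$. With $\partial_v=\partial/\partial H_v$, this gives
\begin{equation}\label{mono}
|\partial_vJ|\le\min(\partial_vA,\partial_vB),\qquad
\partial_vM=\tfrac12\big(\langle\sigma_v\rangle_{++}-\langle\sigma_v\rangle_{--}\big)\le1 .
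\end{equation}
In particular $|\partial_vJ|\le1/2$.

The triples $(J,A,B)$ add in parallel. For two networks in series at a site $v$, put $x=B_1+A_2+H_v$ and $\Phi(y)=T\ln[2\cosh(y/T)]$. Up to a constant, $T\ln Z$ equals $A_1\mu+B_2\mu'+\Phi(x+J_1\mu+J_2\mu')$. Therefore
\begin{subequations}
\begin{align}
0\le J_{12}&\le T\artanh[\tanh(J_1/T)\tanh(J_2/T)]\le\min(J_1,J_2),\label{ser1}\\
J_{12}&\le\tfrac12(J_1+J_2-|x|)_++\tfrac T2e^{-2(|x|-J_1-J_2)_+/T},\label{ser2}\\
|A_{12}-A_1|&\le J_1.\label{ser3}
\end{align}
\end{subequations}
The first line holds because
\[
e^{4J_{12}/T}=\frac{\cosh(2x/T)+\cosh[2(J_1+J_2)/T]}{\cosh(2x/T)+\cosh[2(J_1-J_2)/T]}
\]
is largest at $x=0$. The other two follow from $0\le\Phi(y)-|y|\le Te^{-2|y|/T}$ and $|\Phi'|\le1$.

Let $(J_n,A_n,B_n,M_n)$ belong to $G_n$, and let $\hat J_n$ be the coupling of a level-$n$ branch. Reversing all fields preserves $J_n$ and reverses $A_n$ and $B_n$. Exchanging $A_n$ and $B_n$ preserves the joint law. As in Ref.~\cite{RC1}, we follow the ratio of coupling to field:
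\begin{equation}
\bar J_n=\E J_n,\qquad w_n=\|M_n\|_2,\qquad s_n=(w_n^2+H^2+T^2)^{1/2},\qquad r_n=\bar J_n/s_n .
\end{equation}
Let $\cF$ be the set of $(T,H)$ where $r_n\to\infty$, let $\cP$ be the set where $r_n\to0$, and let $\cC$ be the rest.

The variables $J_n,|A_n|,|B_n|$ are at most $p^n$, so their moments are continuous in $(T,H)$. The derivatives of $T\ln Z$ in $T$ and $H$ are bounded by $(bp)^n\ln2$ and $\sum_v|\xi_v|$. Hence
\begin{equation}\label{lip}
\bar J_n\text{ and }s_n\text{ are Lipschitz in }(T,H)\text{ with constant }C(bp)^n .
\end{equation}

At $H=0$ the coupling $J_n^0=TK_n$ obeys $K_{n+1}=g(K_n)$, where $g(K)=p\artanh(\tanh^bK)$. With $t=\tanh K$, the derivative $g'(K)=pb/\sum_{i=0}^{b-1}t^{2i-b+1}$ increases from $0$ to $p$. Thus $g$ has a unique positive fixed point $K_c=1/T_c$, and $\lambda=g'(K_c)$ lies in $(1,p)$. By (\ref{ser1}), $J_n\le J_n^0$ and $\bar J_{n+1}\le p\bar J_n$.

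\begin{theorem}\label{t:flow}
Let $d>2$, that is $p>b$, and put $R_*=4b/(1-\sqrt{b/p})$. There are $\eta,\kappa>0$, depending only on $b$ and $p$, such that:
\begin{enumerate}
\item[(i)] $\cF$ is the open set where $r_n>R_*$ for some $n$. On $\cF$, $\bar J_N/L^{d-1}$ has a positive limit.
\item[(ii)] $\cP$ is open. At each of its points $\bar J_N\le Ce^{-cL}$.
\item[(iii)] At each point of $\cC$, for all large $N$,
\[
\eta\le r_N\le R_*,\qquad cL^{(d-1)/2}\le w_N\le CL^{(d-\kappa)/2}.
\]
\item[(iv)] If $T<T_c$, then $(T,H)\in\cF$ for small $H$. If $T\ge T_c$, then $(T,H)\in\cP$ for all $H>0$.
\end{enumerate}
\end{theorem}

In particular, every path from $\cF$ to $\cP$ meets $\cC$. On $\cC$ the temperature becomes negligible compared with both couplings and fields, as in the zero-temperature scaling picture \cite{BM}.

The next two lemmas hold for all $b,p\ge2$. Fix a rectangle $\cK=[0,T_1]\times[H_1,H_2]$ with $H_1>0$. Uniform constants may depend on $b$, $p$, $\cK$ and the law of $\xi$, unless a smaller list is given.

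\begin{lemma}\label{l:field}
(a) ${\rm Var}\,J_n\le w_n^2/4$, $\E A_n^2\le w_n^2/2$, and $s_{n+1}^2\le bp\,s_n^2$.

(b) $w_{n+k}^2\ge p^kw_n^2/8$. Consequently $w_n\ge cp^{n/2}$ on $\cK$ for $n\ge1$.

(c) If $n,k\ge1$ and $\|M_n\|_4\le Qw_n$, then for every interval $I$,
\[
\PP(A_{n+k}\in I)\le4Q^2(1+2|I|/w_n)\,p^{-k/2}.
\]

(d) For each $R$ there are $Q=Q(b,p,R)$ and $n_0$ such that, on $\cK$, if $n\ge n_0$ and $r_j\le R$ for all $j\le n$, then $\|M_n\|_4<Qw_n$.
\end{lemma}

\begin{proof}
(a) By (\ref{mono}), $M\pm2J$, $A$ and $B$ are nondecreasing in the fields. The Harris inequality gives ${\rm Cov}(M+2J,M-2J)\ge0$ and $\E AB\ge0$, which are the first two claims. Let $S$ be the sum of the $M$'s of the $bp$ level-$n$ blocks of $G_{n+1}$ and of the fields at their junctions. By (\ref{mono}) and monotonicity in the root spins, $S\pm M_{n+1}$ are both nondecreasing. Hence $w_{n+1}^2\le\E S^2=bp\,w_n^2+p(b-1)H^2$, which gives the third.

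(b) Let $X$ be $A_{n+k}$ or $M_{n+k}$, with $k\ge1$. There are $p^k$ level-$n$ blocks $e$ attached to the first root. The derivative of $X$ in $A_e$ is $1$, and its derivative in $B_e$ lies in $[0,1]$. If $X^e$ is obtained by reversing all fields inside $e$, then $X-X^e=2(A_e+\rho B_e)$ for some $\rho\in[0,1]$. Put $\psi_e=M_e\mathbf 1\{|A_e|\ge|B_e|\}$. It follows that
\begin{equation}\label{flip}
(X-X^e)\psi_e\ge\psi_e^2 .
\end{equation}
The $\psi_e$ are independent and odd under this reversal, and $\E\psi_e^2\ge w_n^2/2$ by exchange symmetry. Thus $\E X\psi_e\ge\E\psi_e^2/2$, and Bessel's inequality gives $\E X^2\ge p^kw_n^2/8$. Finally $w_1$ is continuous, and it is positive because $M_1>0$ when all fields are positive.

(c) We use Erd\H os's antichain argument \cite{Erdos}. By the Paley--Zygmund inequality, $|\psi_e|\ge w_n/2$ with probability at least $1/(16Q^4)$. Let $\ell$ be the number of such blocks. Condition on the fields in these blocks up to reversal in each, and on all other fields. By (\ref{flip}), changing one $\psi_e$ from negative to positive raises $A_{n+k}$ by at least $w_n/2$. The sign patterns that put $A_{n+k}$ in a given half-open interval of length $w_n/2$ therefore form an antichain. By Sperner's theorem they have probability at most $(\ell+1)^{-1/2}$. Since $\ell$ is binomial, $\E(\ell+1)^{-1}\le16Q^4p^{-k}$. Cover $I$ by such intervals.

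(d) The variable $A_{j+1}$ is a sum of $p$ independent symmetric terms. By (\ref{ser3}) and (a),
\[
\|A_{j+1}\|_4\le p^{1/4}(\|A_j\|_4+\|J_j\|_4)+w_{j+1}.
\]
The coupling of a branch is at most the geometric mean of those of its first two blocks. So $\|J_j\|_4\le p\|J_{j-1}\|_2\le p(R+1)s_{j-1}$. Iterating from $J_0=1$, $A_0=0$ and using (b),
\[
\|A_n\|_4\le C_1\sum_{j=0}^np^{(n-j)/4}(w_j+H+T+1)\le C_2\big[w_n+(H+T+1)p^{n/4}\big],
\]
where $C_1,C_2$ depend only on $b,p,R$. The last term is below $w_n$ for large $n$.
\end{proof}

By (b), $s_n\le2w_n$ for large $n$ and $T/w_n\to0$, uniformly on $\cK$. We use these facts freely. Each of the two phases can be recognized at a finite level.

\begin{lemma}\label{l:crit}
(a) For $T>0$, $\E e^{-4\hat J_n/T}\le Cr_n^{-2}$. If $p>b$ and $r_n>R_*$, then for all $k\ge0$,
\begin{equation}\label{grow}
\bar J_{n+k}\ge\tfrac12p^k\bar J_n,\qquad r_{n+k}\ge\tfrac12(p/b)^{k/2}r_n .
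\end{equation}

(b) For each $Q$ there is $c_Q>0$, depending only on $Q$ and $p$, with the following property. If for some $n,k\ge1$
\begin{equation}\label{para}
\|M_n\|_4<Qw_n,\qquad w_n+\bar J_{n+k}+T<c_Q\,p^{k/2}w_n,
\end{equation}
then $\bar J_N\le Ce^{-cL}$, and so $(T,H)\in\cP$.
\end{lemma}

\begin{proof}
(a) Consider a branch with block couplings $J^{(i)}$ and total junction fields $x_i$. If all $x_i$ vanish, the product rule for $\tanh$ gives $e^{-2\hat J_n/T}\le\sum_ie^{-2J^{(i)}/T}$. Since $|\partial\hat J_n/\partial x_i|\le1/2$, in general
\[
\hat J_n\ge\bar J_n-Y,\qquad Y=\sum_i|J^{(i)}-\bar J_n|+\tfrac12\sum_i|x_i|+\tfrac T2\ln b .
\]
Lemma~\ref{l:field}(a) gives $\|Y\|_2\le2bs_n$. By Chebyshev's inequality, $\E e^{-4\hat J_n/T}\le16b^2r_n^{-2}+e^{-2r_n}$. Also $\bar J_{n+1}\ge p(\bar J_n-2bs_n)$. Iterating this with $s_{n+i}\le(bp)^{i/2}s_n$ yields $p^{-k}\bar J_{n+k}\ge\bar J_n-R_*s_n/2$, and (\ref{grow}) follows.

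(b) Let $T>0$ and $y_j=\E\tanh(J_j/T)$. Subadditivity of $\tanh$ and (\ref{ser1}) give $y_{j+1}\le py_j^b$. Put $\ell=8p^2(2\bar J_{n+k}+T)$, and apply (\ref{ser2}) at the first junction of a level-$(n+k)$ branch. If the two couplings sum to at most $\ell$ and $|x|>2\ell$, then $\hat J_{n+k}/T\le T/\ell$. Markov's inequality and Lemma~\ref{l:field}(c) therefore give
\[
\E\tanh(\hat J_{n+k}/T)\le\frac1{8p^2}+4Q^2(1+8\ell/w_n)p^{-k/2}\le\frac1{2p^2}
\]
when $c_Q$ is small. Hence $py_{n+k+1}\le1/2$, and $y_N\le2^{-b^{N-n-k-1}}$ for $N>n+k$. Since $\tanh z\ge z/(1+z)$, we have $\bar J_N\le(p^N+T)y_N$. Condition (\ref{para}) is open and the resulting bound is uniform as $T\downarrow0$, so $T=0$ is covered too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:flow}]
Part (i) follows from (\ref{grow}), the continuity of $r_n$, and the monotonicity of $\bar J_n/p^n$.

Suppose now that $r_n\le R$ for all $n$. Take $Q$ from Lemma~\ref{l:field}(d), choose $k\ge1$ with $c_Qp^{k/2}>3$, and put $\eta(R)=p^{-k}$. If $n$ is large and $r_n<\eta(R)/2$, then $\bar J_{n+k}\le p^k\bar J_n\le w_n$ and $T\le w_n$, so (\ref{para}) holds. Thus, for any $b$ and $p$,
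\begin{equation}\label{dich}
\sup_nr_n\le R\ \Longrightarrow\ \text{either (\ref{para}) holds, or }r_n\ge\eta(R)/2\text{ for all large }n .
\end{equation}
On $\cP$ the first alternative holds, and it is an open condition. This proves (ii). On $\cC$ the second holds with $R=R_*$. The lower bound on $w_N$ is Lemma~\ref{l:field}(b), and the upper bound is proved in Lemma~\ref{l:infl} below.

If $0<T<T_c$ and $H=0$, then $r_n=K_n$ exceeds $R_*$ for some $n$, and this persists for small $H$. At $T=0$ use $r_0=1/H$. If $T\ge T_c$, then $J_n\le J_n^0\le1$ while $w_n\to\infty$. This proves (iv).
\end{proof}

The ordered phase need not shrink on heating. Take bimodal fields with $H=3$. At $T=0$, (\ref{ser2}) gives $\bar J_1=0$. At $T=1$, $\bar J_1$ is a positive multiple of $p$ and $s_1=O(\sqrt p)$, while $R_*\to4b$ as $p\to\infty$. For large $p$ the system is therefore paramagnetic at $T=0$, ferromagnetic at $T=1$, and paramagnetic again for $T\ge T_c$. With Gaussian fields of the same strength, the same estimate gives order at $T=0$. The qualitative agreement between the two distributions seen for $p=3,4$ in Ref.~\cite{RC1} thus fails for large $p$.

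We next locate the boundary near $(T_c,0)$. For $0<t<1$ and $0\le i\le b$, let $\alpha_i=(t^i-t^{2b-i})/(1-t^{2b})$ and $\alpha_i'=\alpha_{b-i}$. Define the positive matrix
\begin{equation}
W(t)=p\sum_{i=1}^b\begin{pmatrix}\alpha_{i-1}^2+\alpha_i^2&2\alpha_{i-1}\alpha_i\\
\alpha_{i-1}\alpha'_{i-1}+\alpha_i\alpha'_i&\alpha_{i-1}\alpha'_i+\alpha_i\alpha'_{i-1}\end{pmatrix}.
\end{equation}
Let $\Lambda$ be its largest eigenvalue at $t=\tanh K_c$. Since $\alpha_0=1$, we have $\Lambda>p>\lambda$. The number $\phi=\ln\Lambda/\ln\lambda$ is the crossover exponent of the linearized flow, the type of quantity studied in Ref.~\cite{ES}. We prove that it governs the actual phase boundary.

\begin{theorem}\label{t:cross}
Let $d>2$ and $\E\xi^4<\infty$. There are $c,C>0$ such that, for $T_c-T$ and $H$ positive and small,
\[
H\le c(T_c-T)^{\phi/2}\ \Longrightarrow\ (T,H)\in\cF,\qquad
H\ge C(T_c-T)^{\phi/2}\ \Longrightarrow\ (T,H)\in\cP .
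\]
\end{theorem}

\begin{proof}
Let $n_T$ be the first $n$ with $K_n\ge\max(4R_*,2K_c)$. For $n<n_T$, convexity and smoothness of $g$ give
\[
\lambda\le\frac{K_{n+1}-K_c}{K_n-K_c}\le\lambda+C(K_n-K_c).
\]
Hence $\sum_{n\le n_T}(K_n-K_c)\le C$ and $\lambda^{n_T}\asymp(T_c-T)^{-1}$, where $\asymp$ means equality up to constant factors. In this range, products of the matrices $W(\tanh K_n)$ are entrywise comparable to powers of $W(\tanh K_c)$. Put $a_n=H\Lambda^{n/2}$.

Let $A^0_n,B^0_n,M^0_n$ be the terms of $A_n,B_n,M_n$ linear in the fields. In a pure chain, the coefficients of $\mu$ and $\mu'$ in $\langle\sigma_i\rangle_{\mu\mu'}$ are $\alpha_i$ and $\alpha_i'$. To first order, a branch therefore contributes
\[
\sum_{i=1}^b\big(\alpha_{i-1}A^{(i)}+\alpha_iB^{(i)}\big)+\sum_{i=1}^{b-1}\alpha_iH_i
\]
to $A$, and the same expression with $\alpha'$ to $B$. At each step the vector $(\E(A^0)^2,\E A^0B^0)$ is multiplied by $W$ and receives a positive term of order $H^2$. Thus $\|M_n^0\|_2\asymp a_n$ for $1\le n\le n_T$.

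Ding, Song and Sun \cite{DSS} proved that on any finite ferromagnetic graph, the difference of $\langle\sigma_v\rangle$ between plus and minus boundary conditions is largest when all fields vanish. With (\ref{mono}), this bounds $|\partial_vJ_n|$, $\partial_vA_n$ and $\partial_vB_n$ by the constant $\partial_vM_n^0$. Burkholder's martingale inequality then gives
\begin{equation}\label{four}
\|J_n-\bar J_n\|_4+\|A_n\|_4\le Ca_n\qquad(n\le n_T).
\end{equation}

Expand the one-step map about couplings $J_n^0$ and zero fields. Its second derivatives are bounded for $T$ near $T_c$. By spin reversal, its differential does not mix couplings with fields. For $\delta_n=J_n^0-\bar J_n\ge0$ we obtain $\delta_{n+1}\le p\delta_n+C(\delta_n^2+a_n^2)$. Since $\Lambda>p$, induction gives $\delta_n\le C'a_n^2$ as long as $n\le n_T$ and $a_n$ is below a small constant $\epsilon$.

By (\ref{four}), the remainder added to $(A,B)$ at step $j$ then has $L^2$ norm at most $Ca_j^2$. These remainders are centered, exchange symmetric and independent in different blocks. Their second moments thus propagate by the same matrices $W$, and
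\[
\|M_n-M_n^0\|_2\le C\sum_{j<n}\Lambda^{(n-j)/2}a_j^2\le Ca_n^2 .
\]
After decreasing $\epsilon$, we have $w_n\asymp a_n$ in this range.

Note that $a_{n_T}\asymp H(T_c-T)^{-\phi/2}$. If this is small, then $\bar J_{n_T}\ge3R_*T$ and $s_{n_T}\le2T$, so the point is in $\cF$. If it is large, let $n\ge1$ be the last level with $a_n\le\epsilon$. Then $w_n\asymp1$ and $\|M_n\|_4<Qw_n$ for a fixed $Q$. Also $\bar J_{n+k}\le J^0_{n_T}\le C$ whenever $n+k\le n_T$. A large $a_{n_T}$ makes $n_T-n$ large, so (\ref{para}) holds for a fixed large $k$.
\end{proof}

For $b=2$, put $a=\tanh2K_c$ and $y=1+a+a^2/2$. Then $\lambda=pa$ and $\Lambda=\frac p2(y+\sqrt{y^2-4a})$. For $d=3$ the fixed point solves $K_c=2\ln\cosh2K_c$, which gives $T_c\simeq3.83$ and $\phi/2\simeq1.20$.

\section{The local magnetization}\label{s:mag}

We now show that a bounded ratio $r_n$ forces the influence of the roots to decay as a power of $L$, however large the bound is.

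A level-$g$ block of $G_N$ lies in a chain of blocks $\Gamma_g\subset\Gamma_{g+1}\subset\dots\subset\Gamma_N=G_N$. We write $\hat\Gamma_j$ for the level-$j$ branch containing $\Gamma_j$. Under the Gibbs measure, the root spins of $\Gamma_N,\Gamma_{N-1},\dots$ form a Markov chain.

For a junction $v$ of a single branch with coupling $\hat J$,
\begin{equation}\label{cut}
P_{++}(\sigma_v=-1)\le e^{-4\hat J/T},\qquad P_{--}(\sigma_v=+1)\le e^{-4\hat J/T}.
\end{equation}
To see this, put $u_{\mu\mu'}=P_{\mu\mu'}(\sigma_v=-1)$. The product $Z(\mu,\mu')u_{\mu\mu'}$ factorizes into a function of $\mu$ and a function of $\mu'$. So $e^{4\hat J/T}=u_{+-}u_{-+}/(u_{++}u_{--})$, which is at most $1/u_{++}$ because $u_{+-}\le u_{--}$. The second bound follows by spin reversal.

Put $\omega=\frac14\ln(2b)$, and call a branch \emph{weak} if $\hat J\le\omega T$.

\begin{lemma}\label{l:weak}
For each $R$ there are $k$ and $\delta>0$, depending only on $b,p,R$, and a level $n_1$, such that the following holds on $\cK$ for $T>0$. If $n\ge n_1$ and $r_j\le R$ for all $j\le n+k$, then at some level between $n$ and $n+k+1$ a branch is weak with probability at least $\delta$.
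\end{lemma}

\begin{proof}
In $G_{n+k+2}$ choose a level-$(n+k)$ block $\Gamma$ that does not touch the roots. At most $2p$ other blocks $f$ of that level share a root with $\Gamma$. Decimate all spins except the roots of the level-$(n+k)$ blocks and the roots of the level-$n$ blocks $e\subset\Gamma$. The remaining interior spins are the junctions of $D$ branches, of levels $n$ to $n+k+1$, where $D$ depends only on $b,p,k$.

Suppose that none of these branches is weak. By (\ref{cut}), given plus spins at the ends of one of them, all its junctions are plus with probability at least $1/2$. Conditioning from the top level down, all remaining spins are plus with $P_{++}$-probability at least $2^{-D}$. Reversing those that belong to $\Gamma$, its roots included, multiplies this probability by $e^{-2X/T}$, where
\[
X=\sum_{e\subset\Gamma}M_e+\sum_{v}H_v+\sum_f(J_f+A_f).
\]
Here $v$ runs over the reversed spins, and $A_f$ is the field of $f$ on the shared root. A probability cannot exceed $1$, so $X\ge-DT$.

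Take $Q$ from Lemma~\ref{l:field}(d), and consider three independent events.
\begin{itemize}
\item All $(bp)^k$ variables $M_e$ are at most $-w_n/2$. By symmetry and the Paley--Zygmund inequality, this has probability at least $(4Q^4)^{-(bp)^k}$.
\item The sum $\sum_vH_v$ is nonpositive. This has probability at least $1/2$.
\item We have $\sum_f(J_f+|A_f|)\le4p(R+1)s_{n+k}$. By Markov's inequality, this has probability at least $1/2$.
\end{itemize}
Since $s_{n+k}\le2(bp)^{k/2}w_n$, on their intersection
\[
X\le-w_n\big[\tfrac12(bp)^k-8p(R+1)(bp)^{k/2}\big].
\]
Choose $k$ so that the bracket is at least $1$, and then $n_1$ so that $w_n>DT$. On the intersection one of the $D$ branches must be weak. The lemma follows with $\delta=(4Q^4)^{-(bp)^k}/(4D)$.
\end{proof}

Define the \emph{influence} on a block $\Gamma\subset G_N$ as the total variation distance between the laws of its spins under two choices of the root spins of $G_N$. We maximize this over the two choices and over the values of the fields on $\Gamma$. A bond is a level-$0$ block. The influence on a level-$g$ site means that on the level-$(g+1)$ block of which it is a junction. Let $m_N$ be the average of $\E\langle\sigma_v\rangle_{++}$ over the interior sites.

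\begin{lemma}\label{l:infl}
For each $R$ there is $\kappa>0$, depending only on $b,p,R$, such that the following holds uniformly on $\cK$. If $r_j\le R$ for all $j\le N$, then the expected influence, averaged over sites or over bonds, is at most $CL^{-\kappa}$. Moreover,
\[
0\le m_N\le CL^{-\kappa},\qquad w_N^2\le CL^{d-\kappa}.
\]
\end{lemma}

\begin{proof}
We may assume $T>0$, since the case $T=0$ follows by a limit with $R+1$ in place of $R$. Choose a level-$g$ block $\Gamma_g$ uniformly at random. The positions of $\Gamma_j$ in $\Gamma_{j+1}$ are then independent and uniform. By Lemma~\ref{l:weak} there are at least $(N-g)/(k+3)-C$ deterministic levels $j\in[g,N-2]$, at mutual distance at least $2$, for which $\PP(J_j\le p\omega T)\ge\delta^p$.

Call such a level \emph{screened} if $\Gamma_j$ does not touch the roots of $\Gamma_{j+2}$, and each of the at most $2p$ other level-$j$ blocks sharing a root with $\Gamma_j$ has coupling at most $p\omega T$. The first condition has probability $1-2/b^2\ge1/2$. So a level is screened with probability at least $\delta^{2p^2}/2$. Different levels involve disjoint positions and disjoint fields, and are therefore independent. None involves a field on $\Gamma_g$.

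At a screened level, condition on the other roots of the level-$j$ blocks of $\Gamma_{j+2}$. They change the energy of the two roots of $\Gamma_j$ by at most $2p^2\omega T$. The conditional law of these two spins thus dominates $e^{-4p^2\omega}$ times a law that does not depend on the conditioning. Hence the step of the Markov chain from $\Gamma_{j+2}$ to $\Gamma_j$ contracts total variation by the factor $1-e^{-4p^2\omega}$. By independence, the expected influence on $\Gamma_g$ is at most
\[
C\big(1-\tfrac12e^{-4p^2\omega}\delta^{2p^2}\big)^{(N-g)/(k+3)}\le Cb^{-\kappa(N-g)},
\]
with $0<\kappa<1$. Sites of level $g$ have weight at most $b^{-dg}$, so summing over $g$ proves the first claim.

By symmetry and (\ref{mono}), $\E\langle\sigma_v\rangle_{++}=\E\,\partial_vM_N\ge0$. Also $\sup_{H_v}\partial_vM_N$ is at most the influence on $v$. This bounds $m_N$. The Efron--Stein inequality gives $w_N^2\le H^2\sum_v\E\sup_{H_v}(\partial_vM_N)^2$, which bounds $w_N$.
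\end{proof}

For $d>2$ we fix $\kappa$ by taking $R=2R_*$. This completes the proof of Theorem~\ref{t:flow}.

\subsection{Thermodynamic properties}

Setting the roots of all level-$N$ blocks to plus can only raise the magnetization. So $m_{N'}\le m_N+L^{-d}$ for $N'>N$. The spontaneous magnetization $m=\lim m_N$ therefore exists, and
\begin{equation}\label{sub}
m\le m_N+L^{-d}.
\end{equation}
No other boundary condition gives a larger magnetization. Let $q_N$ be the site average of $\E\langle\sigma_v\rangle_{++}^2$, which is the Edwards--Anderson parameter. Let $E_N$ be the mean internal energy per site with plus roots.

\begin{theorem}\label{t:cont}
Let $d>2$, and let $\xi$ have any symmetric law of unit variance.
\begin{enumerate}
\item[(i)] $m>0$ on $\cF$. Outside $\cF$, $m_N\le CL^{-\kappa}$ and $m=0$.
\item[(ii)] For all $z=(T,H)\in\cK$ and $z_0\in\cK\setminus\cF$,
\begin{equation}\label{main}
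m(z)\le C|z-z_0|^{\kappa/d}.
\end{equation}
\item[(iii)] $m_N$, $q_N$ and $E_N$ converge uniformly on $\cK$. Their limits are locally H\"older continuous in the region $T>0$, $H>0$. If $\xi$ has no atoms, they are also continuous at $T=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Outside $\cF$ we have $r_j\le R_*$ for all $j$, and Lemma~\ref{l:infl} applies. On $\cF$, let $r_n>R_*$. By (\ref{cut}) and Lemma~\ref{l:crit}(a), for $g\ge n$ and uniformly in $N$,
\begin{equation}\label{ord}
\E P_{++}(\text{the roots of }\Gamma_g\text{ are not both plus})\le C\sum_{j=g}^{N-1}r_j^{-2}\le C(b/p)^{g-n}.
\end{equation}
This passes to the limit $T=0$. Sites of a sufficiently high fixed level thus have $\E\langle\sigma_v\rangle_{++}\ge1/2$. They have positive density, and all other sites have nonnegative mean. So $m>0$.

(ii) We have $r_j(z_0)\le R_*$ for all $j$, and $s_j\ge H_1$. By (\ref{lip}), there is $c>0$ such that $L^d|z-z_0|\le c$ implies $r_j(z)\le2R_*$ for all $j\le N$. We may assume $0<|z-z_0|\le c/(bp)$, and take the largest such $N$. Lemma~\ref{l:infl} and (\ref{sub}) give $m(z)\le CL^{-\kappa}$, which is (\ref{main}).

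(iii) Let $N'>N$. Compare each local expectation in $G_{N'}$ with the same expectation in the enclosing level-$N$ block with plus roots. There are two cases.

If $r_j\le R_*$ for all $j\le N/2$, the difference is at most twice the influence within the enclosing block of level $\lfloor N/2\rfloor$. This covers all bonds and all but a fraction $CL^{-d/2}$ of the sites. By Lemma~\ref{l:infl}, the mean absolute difference is at most $CL^{-\kappa/2}$.

If $r_n>R_*$ for some $n\le N/2$, then (\ref{ord}) bounds the mean absolute difference by $CL^{-(d-2)/2}$.

The terms $H_v\langle\sigma_v\rangle$ in the energy are handled by the Cauchy--Schwarz inequality. Hence each of the three sequences is within $CL^{-\gamma}$ of its limit on $\cK$, for some $\gamma>0$. When $T$ is bounded away from zero, differentiating the finite Gibbs sums shows that $m_N,q_N,E_N$ are Lipschitz with constant $CL^d$. Optimizing over $N$ gives H\"older continuity with exponent $\gamma/(\gamma+d)$. If $\xi$ has no atoms, the finite-volume ground state is almost surely unique. The finite-volume quantities are then continuous at $T=0$, and so are their uniform limits.
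\end{proof}

Thus $\beta\ge\kappa/d>0$ whenever this exponent is defined, and there is no latent heat. For bimodal fields at $T=0$, level crossings may produce steps in $m$ inside $\cF$. By (\ref{main}), their size tends to zero at the phase boundary.

\subsection{Local magnetization structure for $d\le2$}

For $d\le2$ the sites that transmit the coupling between the roots collect enough field to destroy it.

\begin{theorem}\label{t:low}
Let $d\le2$, that is $p\le b$, and suppose $\PP(\xi=0)=0$. For every $T\ge0$ and $H>0$ we have $\bar J_N\le Ce^{-cL}$ and $m=0$.
\end{theorem}

\begin{proof}
Constants may now depend on $(T,H)$. It suffices to show that $r_n$ is bounded and $\liminf r_n=0$. Then (\ref{dich}), Lemma~\ref{l:crit}(b) and Lemma~\ref{l:infl} give the result.

\emph{Step 1: a series inequality.} For two networks in series, couple the states $++$ and $--$ monotonically. The junction spins differ with probability
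\[
\pi=\tfrac12[\Phi'(x+J_1+J_2)-\Phi'(x-J_1-J_2)].
\]
Since $\Phi'$ is increasing,
\[
J_{12}=\tfrac14\int_{-J_1}^{J_1}[\Phi'(x+y+J_2)-\Phi'(x+y-J_2)]\,dy\le\pi J_1 .
\]
For a site $v$ inside the first network, it follows that $\partial_vM_{12}\ge\pi\,\partial_vM_1\ge(J_{12}/J_1)\,\partial_vM_1$. The same holds for the second network. At the junction itself, $\partial_vM_{12}=\pi$. Iterating, a level-$0$ site $v$ of $G_n$ satisfies
\begin{equation}\label{fv}
\partial_vM_n\ge f_v:=J(\hat\Gamma_0)\prod_{j=1}^{n-1}\frac{J(\hat\Gamma_j)}{J(\Gamma_j)} .
\end{equation}
At $T=0$ we set $f_v=0$ if one of these couplings vanishes.

Construct a random path between the roots as follows. In each block that it crosses, choose a branch with probability proportional to the coupling of that branch. The path visits $v$ with probability $f_v/J_n$. Also $f_v\le J(\hat\Gamma_j)$ for every $j$, because $J(\hat\Gamma_i)\le\min(J(\Gamma_i),J(\Gamma_{i+1}))$. In particular $f_v\le1$.

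Fix $0<\epsilon\le1$. Shifting $H_v$ by $\epsilon$ in either direction changes $M_n$ by at least $cf_v$. For $T>0$ this holds because $\partial_vM_n$ has the form $\frac12[\tanh\frac{H_v+Y}T-\tanh\frac{H_v+Y'}T]$, with $Y,Y'$ independent of $H_v$. Its logarithmic derivative in $H_v$ is therefore bounded by $2/T$ in modulus. For $T=0$, all $J(\hat\Gamma_j)$ stay positive under shifts smaller than $2f_v$, and then $\partial_vM_n=1$ by (\ref{cut}).

\emph{Step 2: a lower bound on the field.} Let $N=n+k$ with $n\ge1$. For $k\ge1$, call a level-$n$ block \emph{strong} if all $k$ branches above it have coupling at least $\Theta=1+T\ln(8k)$. For $k=0$, the only block counts as strong. Let $v$ lie inside a strong block $e$. A shift of $H_v$ by at most $1$ changes these couplings by at most $1/2$. By (\ref{cut}), along the shift both roots of $e$ differ between the two coupled states with probability at least $1/2$. So $\partial_vM_N\ge\frac12\partial_vM_e$ along the shift.

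Let $\mathcal G$ be the event that, on every root-to-root path of every level-$n$ block, at least half of the level-$0$ sites have $|H_v|\ge\epsilon$. Such a path has $\ell=(b-1)b^{n-1}\ge b^n/2$ level-$0$ sites, and a block has at most $p^{2\ell}$ paths. Since $\PP(\xi=0)=0$, we can fix $\epsilon$ so small that
\[
\PP(\mathcal G^c)\le(bp)^k\big[2p^2\,\PP(|H_v|<\epsilon)^{1/2}\big]^\ell\le(bp)^ke^{-b^n}.
\]

Let $D_v$ be the absolute change of $M_N$ when $H_v$ is reversed. On $\mathcal G$, Step 1 gives $\sum_vD_v\ge cb^n\sum_{e\text{ strong}}J_e$. By monotonicity, $\E[M_N\,{\rm sgn}H_v]=\E D_v/2$. The Bessel and Cauchy--Schwarz inequalities now yield
\begin{equation}\label{low}
w_N\ge c\,(bp)^{-N/2}\,b^n\,\E\Big[\mathbf 1_{\mathcal G}\sum_{e\text{ strong}}J_e\Big],
\end{equation}
with $c$ independent of $n$ and $k$. Taking $k=0$ and using $J_N\le p^N$, we get $r_N\le C(p/b)^{N/2}$. This finishes the case $p<b$, and shows that $r_N$ is bounded for $p=b$.

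\emph{Step 3: the case $p=b$.} Suppose, for a contradiction, that $r_j\ge\eta'>0$ for all large $j$. By Lemma~\ref{l:field}(a) and the Paley--Zygmund inequality, $\PP(J_N\ge\bar J_N/2)\ge c_1>0$ for large $N$.

For $0<\zeta<1$, call a branch \emph{tight} if $|x|\le\zeta(J^{(1)}+J^{(2)})+T$ at its first junction. By (\ref{ser2}), a branch that is not tight and has coupling at least $\Theta$ satisfies
\begin{equation}\label{slack}
\hat J\le(1-\zeta)\max(J^{(1)},J^{(2)}).
\end{equation}
A level-$j$ branch is tight with probability at most
\[
\PP\big(J^{(1)}+J^{(2)}>\zeta^{-1/2}w_j\big)+\PP\big(|x|\le\zeta^{1/2}w_j+T\big).
\]
The first term is $O(\zeta^{1/2})$. For the second, apply Lemma~\ref{l:field}(c,d) from level $j-i$, using $w_j\le2(bp)^{i/2}w_{j-i}$. Choose $i$ large and then $\zeta$ small. The sum is then below any prescribed $\delta'$ for all large $j$.

A root-to-root path of $G_N$ uses $b^h$ branches of level $N-1-h$, and there are at most $p^{2b^h}$ possible sets of them. Different branches of the same level are independent. Hence, except with probability
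\[
\sum_{h\ge0}\big(2p^2\sqrt{\delta'}\big)^{b^h},
\]
at most half of the branches of every path are tight at each of the top $k$ levels. Fix $\delta'$, and with it $\zeta$, so that this sum is below $c_1/4$. These choices do not depend on $k$. For fixed $k$ and large $n$, this property, the event $\mathcal G$ and the inequality $J_N\ge\bar J_N/2$ hold together with probability at least $c_1/2$.

Fix such a sample. Draw the random path of Step 1 in $G_N$, and then one of its $b^k$ level-$n$ blocks $\Gamma_n$ uniformly. Write $\hat\E$ for this average. The path probabilities give the identity
\begin{equation}\label{ident}
\sum_{e\text{ strong}}J_e=b^kJ_N\,\hat\E\Big[\mathbf 1\{\Gamma_n\text{ strong}\}\prod_{j=n}^{N-1}\frac{J(\Gamma_j)}{J(\hat\Gamma_j)}\Big].
\end{equation}
Every factor in the product is at least $1$. Let $U\le k$ count the levels $j$ at which $\hat\Gamma_j$ is not tight and $\Gamma_j$ has the larger coupling among the first two blocks of $\hat\Gamma_j$. Then $\hat\E U\ge k/(2b)$, so $U\ge k/(4b)$ with probability at least $1/(4b)$.

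The path uses a given branch with probability at most $\hat J/J_N$. So $\Gamma_n$ fails to be strong with probability at most $(bp)^k\Theta/J_N$. This tends to zero, because $\bar J_N\ge\eta'w_N\to\infty$. By (\ref{slack}), the average in (\ref{ident}) is therefore at least $(1-\zeta)^{-k/(4b)}/(8b)$ for large $n$. Inserting this in (\ref{low}) with $p=b$ gives
\[
w_N\ge c\,(1-\zeta)^{-k/(4b)}\,\bar J_N ,
\]
with $c$ independent of $k$. For large $k$ this contradicts $r_N\ge\eta'$.
\end{proof}

\section{Conclusion}\label{s:conc}

For Gaussian and bimodal fields, the RFIM on a DHL has a ferromagnetic phase exactly when $d>2$. For $d\le2$ the flow is paramagnetic at every temperature and every nonzero field strength, which proves the observation made for $d=2$ in Ref.~\cite{RC1}. For $d>2$ the transition is continuous for every symmetric field distribution of finite variance. The jump suggested in Refs.~\cite{RC1,RC2} does not occur, and neither does the first-order line of bimodal mean field theory. Near the pure critical point the boundary obeys $H\asymp(T_c-T)^{\phi/2}$.

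On the critical set, any growth exponent $\theta$ defined by $w_N\sim L^\theta$ satisfies $(d-1)/2\le\theta<d/2$. The strict inequality holds even where numerical work cannot resolve it. For $d=2.58\ldots$, Ref.~\cite{RC2} reports $\theta=1.292\pm0.003$, against $d/2=1.2925$.

Our lower bound on $\beta$ is very small and is not an estimate of its value. We have also not proved that $\cC$ is a single curve, or that the rescaled flow on $\cC$ converges to a unique fixed distribution. None of the theorems above depends on either property.

\begin{thebibliography}{99}
\bibitem{IM} Y. Imry and S.-k. Ma, Phys. Rev. Lett. \textbf{35}, 1399 (1975).
\bibitem{Imbrie} J. Z. Imbrie, Commun. Math. Phys. \textbf{98}, 145 (1985).
\bibitem{BK} J. Bricmont and A. Kupiainen, Commun. Math. Phys. \textbf{116}, 539 (1988).
\bibitem{DLX} J. Ding, Y. Liu and A. Xia, Invent. Math. \textbf{238}, 247 (2024).
\bibitem{AW} M. Aizenman and J. Wehr, Commun. Math. Phys. \textbf{130}, 489 (1990).
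\bibitem{DX} J. Ding and J. Xia, Invent. Math. \textbf{224}, 999 (2021).
\bibitem{AHP} M. Aizenman, M. Harel and R. Peled, J. Stat. Phys. \textbf{180}, 304 (2020).
\bibitem{Aharony} A. Aharony, Phys. Rev. B \textbf{18}, 3318 (1978).
\bibitem{CM} M. S. Cao and J. Machta, Phys. Rev. B \textbf{48}, 3177 (1993).
\bibitem{FBM} A. Falicov, A. N. Berker and S. R. McKay, Phys. Rev. B \textbf{51}, 8266 (1995).
\bibitem{ACL} F. Antenucci, A. Crisanti and L. Leuzzi, arXiv:1303.3829.
\bibitem{RC1} A. Rosas and S. Coutinho, \emph{The Random Field Ising Model on Hierarchical Lattices I: Phase Diagram and Thermodynamics}, arXiv:cond-mat/0107404.
\bibitem{RC2} A. Rosas and S. Coutinho, \emph{The Random Field Ising Model on Hierarchical Lattices II: Ground State Critical Properties}, arXiv:cond-mat/0107407.
\bibitem{ES} A. Efrat and M. Schwartz, \emph{Random field Ising systems on a general hierarchical lattice: Rigorous inequalities}, arXiv:cond-mat/0101013.
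\bibitem{CE} P. Collet and J.-P. Eckmann, Commun. Math. Phys. \textbf{93}, 379 (1984).
\bibitem{Pei} Y. R. Pei, \emph{Positive-temperature spin-glass order on the three-dimensional Migdal--Kadanoff lattice}, arXiv:2609.38220.
\bibitem{AB} M. Aizenman and A. Burchard, Duke Math. J. \textbf{99}, 419 (1999).
\bibitem{BM} A. J. Bray and M. A. Moore, J. Phys. C \textbf{18}, L927 (1985).
\bibitem{Erdos} P. Erd\H os, Bull. Amer. Math. Soc. \textbf{51}, 898 (1945).
\bibitem{DSS} J. Ding, J. Song and R. Sun, Probab. Theory Relat. Fields \textbf{186}, 477 (2023), Theorem 1.1.
\end{thebibliography}

\end{document}
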